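# Discrete Time Crystals Enforced by Nonsymmorphic Dynamical Symmetry and Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonsymmorphic dynamical symmetry has been proposed as a mechanism that enforces a discrete time crystal. In the existing two-level model, period doubling is exact only at isolated frequencies, and the many-body evidence is numerical. Here we prove an enforcement theorem for infinite interacting chains. Consider a charge-conserving drive that is invariant under a shift by one site combined with a shift by $1/m$ of the period. If the denominator of the filling per unit cell shares a factor with $m$, the ground states of every stable gapped drive are Möbius twisted, at any interaction strength. For $m=2$ at quarter filling, the period is an even multiple of the driving period and the many-body winding number is a half-odd integer. Solvable models realize every allowed period and oscillate forever without tuning to special frequencies. Finally, for all these gapped drives the subharmonic response outlives every inverse power of the frequency and perturbation strength, even if the perturbation breaks all the symmetries.

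## Introduction

A time crystal responds with less time translation symmetry than its Hamiltonian has [1]. This is impossible in equilibrium for short-range systems [2], but a periodically driven system can form a discrete time crystal (DTC), whose period is a multiple of the driving period [3]. The best understood DTCs rely on localization [3] or on prethermalization under a fast drive [4]. Driven systems also admit symmetries that mix space and time [5], and Hu, Fu, Li and Shen proposed that such a symmetry can enforce a DTC [6]. In their two-level model, the instantaneous eigenstates are exchanged after one period by passing through a level crossing. Period doubling is therefore exact only at isolated values of $\alpha$, the rescaled ratio of field strength to frequency. Otherwise the amplitude error per period is of order $\alpha^{-1/2}$. Stability against interactions was inferred from simulations of short chains. An exchange of many-body ground states has also been found in particular fractional Thouless pumps [7] and Floquet ground states [8]. However, these examples leave open whether a symmetry can rule out every synchronized gapped phase.

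Here we show that it can. We first prove that, in any stable gapped drive, the permutation of ground states after one period is the $m$th power of a symmetry operation. At suitable fillings the Lieb–Schultz–Mattis (LSM) constraint [9] forbids this permutation from being trivial. The result is an LSM theorem for time crystals, which holds in the thermodynamic limit with no small coupling. We then give two solvable models, one of which shows that the constraint on the period is sharp. Finally, we bound the lifetime from below for arbitrary gapped drives.

## Drives with a Möbius twist in the ground state

We set $\hbar=1$, $T=2\pi/\omega$ and $s=t/T$. Consider the infinite lattice $\mathbb Z^d$ with finitely many levels per site. A drive $H(s)$ is a sum of uniformly bounded finite-range terms, smooth and of period one in $s$.

Its dynamical symmetries form a group $\Gamma$ of lattice isometries combined with on-site unitaries, which contains a lattice of translations as a subgroup of finite index. Each operation comes with a fractional time shift,

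$$
g[H(s)]=H\big(s+\chi(g)/m\big), \tag{1}
$$

where $\chi$ is a homomorphism from $\Gamma$ onto $\mathbb Z_m$. As in Ref. [6], "nonsymmorphic" means that the operation and the time shift need not be symmetries separately. The kernel $\Gamma_0$ of $\chi$ is the symmetry at a fixed time. When a charge is conserved, we require that $\Gamma$ permute the on-site charges and that every term be neutral.

A state $\psi$ is specified by its expectation values, and $(g\psi)(A)=\psi(g^{-1}[A])$. It is a ground state of $H$ with gap $\gamma$ if every local $A$ obeys

$$
\psi(A^\dagger[H,A])\ge\gamma\left(\psi(A^\dagger A)-|\psi(A)|^2\right). \tag{2}
$$

This allows several symmetry-broken ground states. Ground states are stationary, so for Hermitian $A$ Eq. (2) gives

$$
\mathrm{Var}_\psi A\le \|[A,[H,A]]\|/2\gamma . \tag{3}
$$

A *gapped branch* is a family $\psi_s$, $s\in\mathbb R$, of ground states of $H(s)$ with a common gap $\gamma>0$, such that $\psi_0$ is periodic in space. We require the standard differentiability condition of Ref. [10]: $|\partial_s\psi_s(A)|$ is bounded by a fixed norm of $A$ that weights its spatial tails polynomially. The *period* of the branch is the least positive integer $p$ with $\psi_{s+p}=\psi_s$. The branch is Möbius twisted if $p>1$.

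We use three known facts.

1. There is an interaction $K(s)$, decaying faster than any power and constructed from $H$, $\partial_sH$ and $\gamma$, whose flow transports every gapped branch [10]:
$$
\partial_s\psi_s(A)=\psi_s(i[K(s),A]). \tag{4}
$$
Hence two branches that agree at one time agree at all times.
2. A gapped ground state of a charge-conserving interaction is invariant under charge rotations [10].
3. A translation-invariant ground state minimizes the energy density among translation-invariant states [11].

A phase of matter must survive small symmetric perturbations. Let $\bar\psi$ be the average of $\psi_0$ over its finite $\Gamma_0$ orbit. We call the branch *stable* if, for every finite-range $\Psi(s)$ with the symmetries of the drive, $H(0)+\lambda\Psi(0)$ has $\Gamma_0$-invariant ground states $\phi_\lambda$ that tend to $\bar\psi$ as $\lambda\to0^+$.

This condition is weak, since it concerns one instant and asks for no gap after the perturbation. It holds whenever $H(0)$ has a single $\Gamma_0$-invariant ground state, because limits of ground states are ground states.

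**Theorem 1.** *For every stable gapped branch there is an $h\in\Gamma$ with $\chi(h)=1$ such that, for all $s$,*

$$
\psi_{s+1/m}=h\psi_s,\qquad \psi_{s+1}=h^m\psi_s . \tag{5}
$$

*Proof.* Fix $g$ with $\chi(g)=1$. By Eq. (1), $\psi'_s=g^{-1}\psi_{s+1/m}$ is a gapped branch. It is periodic in space because, by fact 1, a translation in $\Gamma_0$ that fixes $\psi_0$ fixes every $\psi_s$. We claim that $\psi'_0$ lies in the $\Gamma_0$ orbit of $\psi_0$.

Suppose it does not. Then some local Hermitian $B$ has $\psi'_0(B)\ne\phi(B)$ for every $\phi$ in that orbit, since finitely many hyperplanes cannot cover a real vector space. If a charge is conserved, fact 2 lets us take $B$ neutral.

Let $\bar B$ be the average of $N$ translates of $B$, using translations that fix all these states. By Eq. (3), its variance in each state is $O(1/N)$. Choose a continuous $f\ge0$ that equals one at $\psi'_0(B)$ and zero at each $\phi(B)$, and put $A=f(\bar B)$. As $N\to\infty$ we have $\psi'_0(A)\to1$ and $\phi(A)\to0$. For large $N$, the orbit averages therefore satisfy

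$$
\bar\psi'(A)>\bar\psi(A). \tag{6}
$$

Take a smooth function $\beta$ of period one, with $\beta(0)=1$ and $\beta(j/m)=0$ for $0<j<m$. The perturbation

$$
\Psi(s)=-\sum_{g'\in\Gamma}\beta\big(s-\chi(g')/m\big)\,g'[A]
$$

obeys Eq. (1). In a $\Gamma_0$-invariant state $\phi$, the energy density of $\Psi(0)$ is $-c\,\phi(A)$ with a fixed $c>0$. Let $e$ denote the energy density of $H(0)$. Applying fact 3 to the perturbed and unperturbed Hamiltonians gives

$$
e(\phi_\lambda)-\lambda c\,\phi_\lambda(A)\le e(\bar\psi')-\lambda c\,\bar\psi'(A),\qquad e(\bar\psi')\le e(\phi_\lambda).
$$

Thus $\phi_\lambda(A)\ge\bar\psi'(A)$. The limit $\lambda\to0^+$ contradicts Eq. (6).

Consequently $\psi'_0=g_0\psi_0$ for some $g_0\in\Gamma_0$, and fact 1 gives $\psi'_s=g_0\psi_s$ for all $s$. Set $h=gg_0$. ∎

Since $h^m\in\Gamma_0$, the period $p$ is finite. The branch is twisted whenever the state breaks $h^m$ for every possible $h$. We now show that the filling can force this.

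## Filling-enforced DTC

Consider a chain with conserved on-site charges $n_x$ of integer spectrum. Let $\Gamma$ be generated by a shift $\tau$ with

$$
\tau[n_x]=n_{x+1},\qquad \tau[H(s)]=H(s+1/m). \tag{7}
$$

A travelling-wave potential $\sum_x\cos[2\pi(x/m-s)]\,n_x$, with any translation-invariant neutral interaction, has this symmetry. The shift may also include a charge-preserving on-site operation of order dividing $m$, as in the glide of a ladder or the screw of a tube.

The unit cell has $m$ sites. Let $\nu$ be the mean charge per site and $\rho=m\nu$ the filling per cell. We will see that $\rho$ is rational. Write $\rho=u/q_0$ in lowest terms and define

$$
p_*=\text{the largest divisor of }q_0\text{ whose prime factors all divide }m. \tag{8}
$$

Our order parameter is the local LSM twist operator [9],

$$
W=\exp\Big(\frac{2\pi i}{\ell}\sum_{x=1}^{\ell}x\,n_x\Big),\qquad z(s)=\psi_s(W).
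$$

Here $\ell$ is a large fixed multiple of the spatial period. The phase of $z$ is the many-body Berry phase that measures polarization [12]. For a branch of period $p$, we define the winding number per driving period by $w=(2\pi p)^{-1}\int_0^p d\arg z$.

**Theorem 2.** *Let a charge-conserving drive obey Eq. (7).*

*(a) The period of every stable gapped branch is a multiple of $p_*$. In particular, the branch is twisted if $\gcd(m,q_0)>1$.*

*(b) For such a branch there is an integer $k$ with $w\in(1+mk)\rho+m\mathbb Z$. Uniformly in the integer $n$,*

$$
z(n)=e^{2\pi i wn}z(0)+O(1/\ell),\qquad |z(0)|=1-O(1/\ell). \tag{9}
$$

*(c) Even without stability, an untwisted gapped branch can exist only if $H(0)$ has at least $q_0\gcd(m,q_0)$ distinct gapped ground states.*

*Proof.* Let $\psi_0$ have a spatial period of $q$ cells. By fact 1, so does every $\psi_s$. The first two steps are the LSM argument [9].

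*Step 1: the modulus of $z$.* Apply Eq. (2) to $W$ and to $W^\dagger$ and add:

$$
2\gamma(1-|z|^2)\le\psi_s(W^\dagger HW+WHW^\dagger-2H).
$$

Since $n_x$ is an integer, we may continue the weight $x/\ell$ by zero on the left and by one on the right. Each term of $H$ is neutral, so conjugation by $W$ rotates it with a local generator of norm $O(1/\ell)$. The first order cancels in the sum, and only $O(\ell)$ terms are affected. Hence $|z|^2\ge1-O(1/\ell)$.

*Step 2: the effect of a shift.* We have $\tau^{-1}[W]=We^{2\pi i\bar n}$, where $\bar n=\ell^{-1}\sum_{x=0}^{\ell-1}n_x$. Only terms of $H$ that straddle the two ends of this interval fail to commute with $\bar n$. Equation (3) therefore gives $\mathrm{Var}\,\bar n=O(\ell^{-2})$. The mean of $\bar n$ is the density $\nu_s$ of $\psi_s$.

The same estimates hold in every shifted state. For any fixed integer $b$, the Cauchy–Schwarz inequality then gives

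$$
(\tau^b\psi_s)(W)=e^{2\pi i b\nu_s}z(s)+O(1/\ell), \tag{10}
$$

uniformly in $s$. Taking $b=mq$ and $\ell\to\infty$ shows that $mq\nu_s$ is an integer. By continuity, $\nu_s=\nu$ is constant, and $q_0$ divides $q$.

*Step 3: a constraint on the winding.* Suppose that the branch has period $p$ and that $\psi_{s+a}=\tau^b\psi_s$ for all $s$, with $a$ rational. We claim that, for large $\ell$,

$$
aw-b\nu\in\mathbb Z. \tag{11}
$$

Let $\varphi(s)$ be a continuous choice of $\arg z(s)/2\pi$. Equation (10) gives

$$
\varphi(s+a)-\varphi(s)=b\nu+j+O(1/\ell),
$$

where the integer $j$ is independent of $s$ by continuity. Since $\varphi(s)-ws$ is bounded, averaging over many steps yields $aw-b\nu-j=O(1/\ell)$. Because $pw$ is an integer, the left side is rational with a denominator bounded independently of $\ell$. It therefore vanishes for large $\ell$.

*Step 4: stable branches.* Theorem 1 gives $h=\tau^{1+mk}$, and we may take $0\le k<q$. Equation (11) with $a=1/m$ and $b=1+mk$ gives

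$$
w\in\frac{u(1+mk)}{q_0}+m\mathbb Z .
$$

The integer $p_*$ divides $q_0$ and is coprime to both $u$ and $1+mk$. It therefore divides the denominator of $w$, which in turn divides $p$. This proves (a).

For $0\le n<p$, Eq. (9) follows from Eq. (10) with $b=mn(1+mk)$. Both $z(n)$ and $e^{2\pi iwn}$ have period $p$, which proves (b).

*Step 5: untwisted branches.* Let $p=1$, so that $w$ is an integer. The map $\psi_s\mapsto\tau^{-1}\psi_{s+1/m}$ permutes branches and returns ours after $mq$ steps. Let $D$ be the least number of steps after which it returns. By fact 1, this produces $D$ distinct gapped ground states of $H(0)$.

Equation (11) with $a=D/m$ and $b=D$ shows that $mq_0$ divides $D(wq_0-u)$. Now $q_0\gcd(m,q_0)$ divides $mq_0$ and is coprime to $wq_0-u$. It must therefore divide $D$, which proves (c). ∎

The simplest case is $m=2$ at quarter filling, $\nu=1/4$. Every stable gapped drive then has an even period and a half-odd winding number, so the Berry phase advances by $\pi$ per period. These are many-body counterparts of the half-integer winding number and $\pi$ phase of Ref. [6]. Likewise, $m=3$ and $\nu=1/9$ enforce a period divisible by three.

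Stability cannot be dropped from (a). The static Hamiltonian $\sum_x(n_x+n_{x+1}+n_{x+2}+n_{x+3}-1)^2$ obeys Eq. (7) with $m=2$. It has four untwisted gapped ground states, which saturates (c). The arbitrarily weak symmetric perturbation $\lambda\cos(2\pi s)\sum_x(-1)^xn_x$ makes their energy densities cross twice per period.

## Exact solutions and DTC

The isolated frequencies of Ref. [6] are unavoidable if one demands $U(T)^p\propto1$ for the Floquet operator of a finite system with fixed $H(s)$. Indeed, $U(T)$ is entire in $T$ and $U(0)=1$. If the identity held on a set with an accumulation point, it would hold for all $T$. It would then force $U(T)\propto1$ near $T=0$, and hence everywhere. Infinite systems offer another route.

*A clock chain.* Give each site $p$ levels $|l\rangle$, with $l=0,\dots,p-1$, and put $\zeta=e^{2\pi i/p}$. Define

$$
G(t)=\sum_{l=0}^{p-2}|l+1\rangle\langle l|+e^{-i\omega t}|0\rangle\langle p-1| .
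$$

For $p=2$ this is the glide operator of Ref. [6]. For a unitary $Y$ with $Y^p=1$, the operator

$$
\mathcal N(Y)=\frac{p-1}{2}-\sum_{r=1}^{p-1}\frac{Y^r}{1-\zeta^{-r}}
$$

takes the value $l$ on the eigenvalue $\zeta^l$. We consider the $T$-periodic nearest-neighbour drive

$$
H(t)=J\sum_j\mathcal N\big(G_j(t)^\dagger G_{j+1}(t)\big),\qquad J>0. \tag{12}
$$

It commutes with every $G_j(t)$. Unlike the two-level model, it keeps a gap at all times.

Let $Z=G(0)$, $M|l\rangle=l|l\rangle$, $X=\zeta^M$ and $R(t)=\exp(i\omega t\sum_jM_j/p)$. Then $G_j(t)=e^{-i\omega t/p}R(t)Z_jR(t)^\dagger$, so $H(t)=R(t)H(0)R(t)^\dagger$. In the rotating frame, a standard device for driven chains [13], the Hamiltonian is exactly static:

$$
\tilde H=J\sum_j\left[\mathcal N(Z_j^\dagger Z_{j+1})+\kappa\,\mathcal N(X_j)\right],\qquad \kappa=\frac{\omega}{pJ}.
$$

This is the superintegrable chiral Potts chain. It has $p$ ordered ground states for $\kappa<\kappa_p$, where $\kappa_p>0$, $\kappa_2=1$ and $\kappa_3\approx0.90$ [14]. Their order parameter is $\langle Z_j\rangle=(1-\kappa^2)^{(p-1)/2p^2}$, up to a power of $\zeta$ [15]. Starting from the one with $\langle Z_j\rangle>0$ and returning to the laboratory frame, we obtain

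$$
\langle Z_j\rangle_{t=nT}=e^{-2\pi i n/p}\Big[1-\frac{\omega^2}{p^2J^2}\Big]^{(p-1)/2p^2} \tag{13}
$$

for every integer $n$. The oscillation has period $pT$ and infinite lifetime on the whole interval $0<\omega<p\kappa_pJ$.

The twist does not depend on solvability. The drive obeys Eq. (1) with $m=p$ and $g=R(T/p)$, and $g^p=\prod_jX_j$. Up to translations, every $h$ in Theorem 1 is $g^{1+pk}$, so $h^p=\prod_jX_j$. Every stable gapped drive with this screw symmetry therefore has period $p$, provided that its state keeps translation symmetry and fully breaks $\mathbb Z_p$.

*A charge-density-wave pump.* Our second model proves the converse of Theorem 2(a).

**Theorem 3.** *For $m\ge2$ and rational $0<\rho<1$, every multiple of $p_*$ is the period of a stable gapped branch of a hard-core boson drive obeying Eq. (7).*

*Proof.* Let $q$ be a multiple of $q_0$. On the sublattice $m\mathbb Z$, take the periodic pattern with $\rho q$ occupied sites followed by $(1-\rho)q$ empty sites. Let $P_j$ project the occupations of the sites $mj,m(j+1),\dots,m(j+q)$ onto segments of this pattern. Define

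$$
H_c=\sum_{x\notin m\mathbb Z}n_x+\sum_j(1-P_j).
$$

The zero-energy configurations are exactly the $q$ translates of the pattern. Any finite change of one of them costs at least unit energy, so each is a gapped ground state.

By fact 3, a $\tau^m$-invariant ground state has zero energy density and is supported on these configurations. No local operator connects two of them. That state is thus their uniform mixture, and it is unique. This gives stability.

With boson operators $c_x$, let

$$
\Sigma(\theta)=\exp\Big[\theta\sum_j\big(c^\dagger_{mj+1}c_{mj}-c^\dagger_{mj}c_{mj+1}\big)\Big].
$$

At $\theta=\pi/2$ this exchanges the occupations of sites $mj$ and $mj+1$, and so maps $H_c$ to $\tau[H_c]$. Let $\theta(s)$ rise smoothly from $0$ to $\pi/2$ on $[0,1/m]$ and be constant near both ends. On that interval set

$$
H(s)=\Sigma(\theta(s))\,H_c\,\Sigma(\theta(s))^\dagger, \tag{14}
$$

and extend the drive by Eq. (7). It is smooth and has period one. The rotated pattern is a gapped branch with $\psi_{s+1/m}=\tau\psi_s$, so its period is $q$.

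The faster drive $H((1+mk)s)$ also obeys Eq. (7), and its branch has period $q/\gcd(q,1+mk)$. Multiplying it by $2+\cos2\pi ms$ makes the least period of the Hamiltonian exactly one.

Given a multiple $p$ of $p_*$, choose $q=\mathrm{lcm}(p,q_0)$. Then $r=q/p$ is coprime to $m$, so it divides the largest divisor $q'$ of $q$ that is coprime to $m$. Choose $k\ge0$ with $1+mk\equiv r\pmod{q'}$. This gives $\gcd(q,1+mk)=r$, and the period is $p$. ∎

This model also has an exact dynamical solution. Add to Eq. (14) the counterdiabatic term [16] $iT^{-1}(\partial_s\Sigma)\Sigma^\dagger$, a nearest-neighbour hopping that we extend by Eq. (7). Then $\psi_{t/T}$ solves the Schrödinger equation exactly, and the DTC has infinite lifetime at every frequency.

## Stability of the DTC

We now turn the twist of an arbitrary gapped branch into a statement about real-time dynamics. Let $V(s)$ be any finite-range perturbation of period one, with uniformly bounded terms and $s$-derivatives. It may be disordered and may break both $\Gamma$ and charge conservation.

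We switch on the drive smoothly. Choose smooth functions $\sigma$ and $\xi$ such that $\sigma(s)=s$ and $\xi=1$ for $s\ge0$, while $\sigma$ is constant and $\xi=0$ for $s\le-1$. At $t=-T$ we start in the ground state $\psi_{\sigma(-1)}$ and evolve with

$$
H(\sigma(s))+\varepsilon\,\xi(s)V(s).
$$

**Theorem 4.** *Let $\psi_s$ be a gapped branch of period $p$, and let $\delta=|\varepsilon|+\omega\le1$. For every $N$ and every local observable $O$, there are a constant $C$, independent of $\varepsilon$ and $\omega$, and a function $o(s)$ of period $p$ such that*

$$
|o(s)-\psi_s(O)|\le C\delta,\qquad |\langle O\rangle_t-o(t/T)|\le C\delta^N \tag{15}
$$

*for all $s\ge0$ and all $t\ge0$ with $t+T\le\delta^{-N}$.*

*Proof.* We use the superadiabatic construction of Ref. [17], keeping track of its periodicity. Write $H$, $V$, $K$ and $\psi_s$ for the ramped quantities.

Smooth families of interactions that decay faster than any power are closed under commutators, $s$-derivatives and conjugation by their flows. On this class there is a linear map $\mathcal I$, built from $H(s)$, such that

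$$
\psi_s\big([\,\Phi-i[H,\mathcal I\Phi],A\,]\big)=0 \tag{16}
$$

for all $\Phi$ and all rapidly decaying operators $A$ [10,17].

In a frame rotated by $e^{iS(s)}$, the Hamiltonian is

$$
H_S=e^{-iS}(H+\varepsilon V)e^{iS}-iT^{-1}e^{-iS}\partial_se^{iS}.
$$

Take $S=\sum_{n=1}^{n_0}S_n$, with $S_n$ homogeneous of degree $n$ in $(\varepsilon,1/T)$. The degree-$n$ part of $H_S-H-K/T$ is $i[H,S_n]+F_n$, where $F_n$ involves only $H$, $V$, $K$, the earlier $S_{n'}$ and their derivatives. Choose $S_n=-\mathcal IF_n$. By Eq. (16), every degree up to $n_0$ then leaves $\psi_s$ invariant.

Together with Eq. (4), this shows that the dressed state $\psi^S_s(A)=\psi_s(e^{-iS}Ae^{iS})$ solves the true equation of motion up to an extra rapidly decaying interaction $E$. The Taylor remainder bounds the local strength of $E$ by $C\delta^{n_0+1}$.

The true Hamiltonian has finite range. Its Lieb–Robinson bound shows that $O$, evolved for a time $t'$, has a commutator with $E$ of norm at most $C\delta^{n_0+1}(1+t')^d$. For $s\le-1$ all $F_n$ vanish, so the dressed state equals the initial state. Duhamel's formula now gives

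$$
|\langle O\rangle_t-\psi^S_{t/T}(O)|\le C\delta^{n_0+1}(1+t+T)^{d+1}.
$$

Take $n_0+1\ge N(d+2)$ and $o(s)=\psi^S_s(O)$. The generator $S(s)$ is $O(\delta)$ and depends only on the drive and its derivatives at $s$. It therefore has period one for $s\ge0$, and $o$ has period $p$. ∎

The states $\psi_0,\dots,\psi_{p-1}$ are distinct, so some local $O$ takes $p$ distinct values on them. Its stroboscopic signal has least period $p$ for small $\delta$. In the setting of Theorem 2, the twist operator gives a subharmonic signal with amplitude close to one. If $|\varepsilon|\le\omega^a$ for some fixed $a>0$, the number of oscillations exceeds every power of $1/\omega$. Symmetric deformations that preserve a stable gapped branch need not be small, since they can be included in $H$.

## Discussion

The two-level twist of Ref. [6] requires a crossing between states that a local term can mix. The many-body twist permutes macroscopically distinct states while the gap stays open. This removes the need for special frequencies. The filling adds the enforcement: when $p_*>1$, every drive in the symmetry class either has no gapped branch, has only unstable ones, or is a DTC at low frequency.

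The closest earlier constraints concern transport. Space-time symmetry quantizes the charge pumped by free fermions during a fraction of a cycle, and magnetic translations tie the Hall conductance to the filling [18]. The LSM estimates, parallel transport, adiabatic expansion and chiral Potts solution used above are established tools. To our knowledge, the enforcement of period extension and the classification of the allowed periods in Theorems 1–3 are new.

The filling theorem is one-dimensional and does not cover gapless drives. In particular, it does not decide the lifetime of the specific Ising chain simulated in Ref. [6]. For general drives we prove a superpolynomial lifetime after a smooth start, and we claim an infinite lifetime only for the solvable models.

Interacting optical superlattice pumps offer a direct test. At quarter filling with the half-period symmetry of Eq. (7), any stable gapped pump must show a density pattern that repeats only after an even number of cycles.

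## References

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).

[2] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[3] K. Sacha, Phys. Rev. A **91**, 033617 (2015); V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016); D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[4] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[5] S. Xu and C. Wu, Phys. Rev. Lett. **120**, 096401 (2018); T. Morimoto, H. C. Po and A. Vishwanath, Phys. Rev. B **95**, 195155 (2017).

[6] Z.-A. Hu, B. Fu, X. Li and S.-Q. Shen, arXiv:2305.17322.

[7] T.-S. Zeng, W. Zhu and D. N. Sheng, arXiv:1607.06151; L. Taddia *et al.*, arXiv:1607.07842; M. Jürgensen *et al.*, arXiv:2504.09338.

[8] S. Mondal, P. M. Schindler and M. Bukov, arXiv:2610.28336.

[9] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. **78**, 1984 (1997); H. Tasaki, J. Stat. Phys. **170**, 653 (2018) and arXiv:2202.06243.

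[10] L. Becker, S. Teufel and M. Wesle, arXiv:2507.13321; A. Moon and Y. Ogata, J. Funct. Anal. **278**, 108422 (2020).

[11] O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[12] R. Resta, Phys. Rev. Lett. **80**, 1800 (1998); D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[13] H. Zhao, F. Mintert and J. Knolle, Phys. Rev. B **100**, 134302 (2019). For related rotations of chiral clock chains, see N. G. Jones, A. Prakash and P. Fendley, arXiv:2406.01680.

[14] G. von Gehlen and V. Rittenberg, Nucl. Phys. B **257**, 351 (1985); G. Albertini, B. M. McCoy and J. H. H. Perk, Phys. Lett. A **135**, 159 (1989).

[15] P. Pfeuty, Ann. Phys. **57**, 79 (1970); R. J. Baxter, Phys. Rev. Lett. **94**, 130602 (2005); N. Iorgov *et al.*, arXiv:0912.5027.

[16] M. V. Berry, J. Phys. A **42**, 365303 (2009).

[17] S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018); S. Teufel, Commun. Math. Phys. **373**, 621 (2020); L. Becker, S. Teufel and M. Wesle, arXiv:2510.20914.

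[18] P. Marra, R. Citro and C. Ortix, arXiv:1408.4457; Y.-M. Lu, Y. Ran and M. Oshikawa, Ann. Phys. **413**, 168060 (2020).
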